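# Disordered Kitaev chains beyond the sweet spot: large deviations of the Majorana splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Majorana modes of a finite Kitaev chain fluctuate from one disorder realization to the next. At equal hopping and pairing, $t=\Delta$, uniform disorder is known to bias these fluctuations toward stronger localization. We ask how far this bias extends. For all $t$ and $\Delta$ in the topological phase, we prove a full large deviation principle for the exact energy splitting, whose left tail is exactly linear when $t\neq\Delta$. For every even log-concave disorder of variance $\sigma^2$, we prove that the bias holds at all fluctuation sizes when $|t^2-\Delta^2|/\sigma^2$ is below an absolute constant, and beyond an explicit fluctuation size for any $t$ and $\Delta$. The first condition is optimal up to the constant: when the ratio is large, smaller fluctuations are biased in the opposite direction. We also find the asymptotically minimal chain length for a prescribed splitting, and determine when the rate function of the driven chain is symmetric.

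*Introduction.*—The two Majorana modes of a finite Kitaev chain [1] hybridize, and the resulting energy splitting limits their use as a qubit. With disorder, this splitting is broadly distributed. Its typical fluctuations are log-normal [2], and it vanishes at fermion parity crossings [3]. Exact sample-by-sample bounds are available at the sweet spot $t=\Delta$ [4]. Near that point, Miles *et al.* recently obtained its moments and typical value from a determinant recurrence [5].

Rare samples were studied by Fortin, Wang and Pereg-Barnea [6]. For uniform disorder at $t=\Delta$, they computed the rate function $I$ of the finite-size Lyapunov exponent $L_N$. They found that it is asymmetric about the typical value $L_\infty$,
$$I(L_\infty-\delta)<I(L_\infty+\delta),\tag{1}$$
for all $\delta>0$. For other bounded distributions at $t=\Delta$, they derived the limiting slopes of the tails. For $t>\Delta$, they noted that $L_N$ is bounded below and observed numerically that the asymmetry is suppressed. They estimated the splitting by $e^{NL_N}$.

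In this work, we treat the exact splitting at arbitrary $t$ and $\Delta$. We prove Eq. (1) for a whole class of distributions, both at and away from the sweet spot, and identify the scale on which it fails. The general theory of random matrix products covers norms [7,8] and matrix entries [9], but its lower-tail results for entries concern small negative tilts. Here we need the entire lower tail, and we need it for an eigenvalue of the Hamiltonian. All proofs are in the supplemental material.

*Large deviations theory.*—Random variables $X_N$ satisfy a large deviation principle (LDP) with rate function $I$ if $\frac1N\ln P(X_N\in S)$ is asymptotically at most $-\inf_S I$ for closed $S$, and at least $-\inf_S I$ for open $S$. Suppose that the cumulant generating function (CGF)
$$\Lambda(s)=\lim_{N\to\infty}\frac1N\ln\langle e^{sNX_N}\rangle\tag{2}$$
exists and is differentiable on an open interval around $0$. Chernoff's inequality then gives the upper bound, with the Legendre transform of $\Lambda$ over that interval. The Gärtner–Ellis argument gives a lower bound at each slope $x=\Lambda'(s)$: every neighborhood of $x$ has probability at least $e^{-N[xs-\Lambda(s)]-o(N)}$ [10]. Values of $x$ that are not slopes need a separate argument. Away from the sweet spot, they include a whole left tail.

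*Static fermionic Kitaev chain.*—We consider
$$H=-\sum_{n=1}^N\mu_nc_n^\dagger c_n+\sum_{n=1}^{N-1}\big(\Delta c_{n+1}^\dagger c_n^\dagger-tc_{n+1}^\dagger c_n+\text{H.c.}\big)\tag{3}$$
with $t,\Delta>0$. We use units in which $t+\Delta=1$, and set $c=t-\Delta=t^2-\Delta^2$.

The $\mu_n$ are independent, with a common bounded density $p$ whose moments are all finite. We assume that $p$ is bounded below by a positive constant on an open interval $J$ that either contains $0$ or, if $c>0$, meets $(-2\sqrt c,2\sqrt c)$.

The left zero mode, normalized by $\psi_1=1$, is $\psi_{n+1}=(-1)^nD_n$, where $D_0=1$, $D_{-1}=0$ and
$$\begin{pmatrix}D_n\\D_{n-1}\end{pmatrix}=M(\mu_n)\begin{pmatrix}D_{n-1}\\D_{n-2}\end{pmatrix},\qquad M(\mu)=\begin{pmatrix}\mu&-c\\1&0\end{pmatrix}.\tag{4}$$
Following Ref. [6], let $L_N=\frac1N\ln\|M(\mu_N)\cdots M(\mu_1)\|$. Its CGF $\Lambda(s)$ is analytic for $s>-1$, and $L_\infty=\Lambda'(0)$.

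We show that the decay exponent of the wavefunction, $\frac1N\ln|\psi_{N+1}|$, satisfies the LDP on the whole real line with
$$I(x)=\sup_{s>-1}[xs-\Lambda(s)].\tag{5}$$
For $c\neq0$, its left tail is exactly linear:
$$I(x)=I(x_0)+x_0-x\qquad\text{for }x\le x_0\equiv\ln\sqrt{|c|}.\tag{6}$$
The onset $x_0$ is the exponent of the clean chain at $\mu=0$, whatever the disorder. The exponent $L_N$ has the same rate function for $x\ge x_0$, but cannot fall below $x_0$. Its rate function therefore reaches this bound with slope $-1$ before jumping to infinity. The amplitude $\psi_{N+1}$ has no such bound, because the wavefunction can have a node near site $N+1$.

We now turn to the asymmetry. Let $p$ be even and log-concave, which includes the centered uniform, Gaussian, truncated Gaussian and Laplace distributions. Write $\sigma^2=\langle\mu^2\rangle$ and $\mu_g=e^{\langle\ln|\mu|\rangle}$. Our central result has three parts, which hold in either phase.

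(i) For all $t$ and $\Delta$, Eq. (1) holds whenever
$$\delta>\delta_*\equiv\operatorname{arsinh}\frac{\sigma^2}{2\max\{|t^2-\Delta^2|,\mu_g^2\}}.\tag{7}$$
One always has $\delta_*<1.9$.

(ii) There is an absolute constant $k_0>0$ such that Eq. (1) holds for **every** $\delta>0$ whenever
$$|t^2-\Delta^2|\le k_0\sigma^2.\tag{8}$$

(iii) For each $\eta\in(0,1]$ there is a constant $k_1$, depending only on $\eta$, such that $|t^2-\Delta^2|\ge k_1\sigma^2$ implies
$$I(L_\infty-\delta)>I(L_\infty+\delta)\qquad\text{for }\eta\delta_0\le\delta\le\delta_0,\tag{9}$$
where $\delta_0=L_\infty-x_0>0$.

Part (iii) shows that only the constant in Eq. (8) can be improved. It also shows that Eq. (7) has the right order at weak disorder, where $\delta_*\simeq0.5\,\sigma^2/|c|$ and $\delta_0\simeq0.114\,\sigma^2/|c|$. The latter is the known inverse localization length at the band center of the Anderson model [11,12]. Schomerus and Titov found a positive third cumulant in that model [12]. Equation (9) is a finite-deviation counterpart of their result.

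At $t=\Delta$, less than log-concavity is needed. Equation (1) holds for all $\delta$ if $|\mu|$ has a nonincreasing density and $\langle|\mu|\rangle\le(5e/6)\mu_g$. Some condition of this kind is necessary. We give a bounded density, flat near zero, that has the tails found in Ref. [6] but violates Eq. (1) at small $\delta$.

*Finite energy splitting.*—The quasiparticle energies of Eq. (3) are the singular values of the tridiagonal matrix $B$ with diagonal $\mu_n$, superdiagonal $1$ and subdiagonal $c$. The smallest one, $\delta\epsilon_N$, is the splitting between the two parity sectors. In the topological phase $L_\infty<0$, we prove that
$$\langle(\delta\epsilon_N)^s\rangle\asymp e^{N\Lambda(s)}\qquad\text{for all }s>-1\text{ with }\Lambda'(s)<0,\tag{10}$$
where $\asymp$ means that the ratio is bounded above and below independently of $N$.

Moreover, $\frac1N\ln\delta\epsilon_N$ satisfies the LDP with rate function $I(x)$ for $x\le0$ and $+\infty$ for $x>0$. The linear tail and parts (i) and (ii) thus apply to the exact splitting. So does part (iii) whenever $L_\infty+\delta\le0$, which is the case at fixed $c\neq0$ and weak enough disorder.

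Suppose now that a device must satisfy $P(\delta\epsilon_N>\epsilon)\le p_f$. The threshold length is
$$N_*=\inf_{s>0,\ \Lambda(s)<0}\frac{s\ln(1/\epsilon)+\ln(1/p_f)}{-\Lambda(s)}.\tag{11}$$
More precisely, let $\epsilon,p_f\to0$ with $\ln p_f/\ln\epsilon$ fixed. Chains of length $\lceil\theta N_*\rceil$ eventually meet the requirement if $\theta>1$, and eventually fail it if $0<\theta<1$. This justifies the estimate of Ref. [6] to leading order and extends it to $t\neq\Delta$.

*Driven fermionic Kitaev chain.*—Consider the drive of period $T$ that alternates the bond and on-site terms of Eq. (3). At $t=\Delta$, the zero and $\pi$ modes have exponents [13]
$$L_N^{(0/\pi)}=\ln|\cot(\Delta T/2)|\pm\frac1N\sum_{n=1}^N\ln|\tan(\mu_nT/4)|.\tag{12}$$
Let $\mu_n$ be uniform on $[-W/2,W/2]$. For $WT/8<\pi/2$, we prove Eq. (1) for the zero mode at every $\delta$, as observed numerically in Ref. [6]. The $\pi$ mode obeys the reverse inequality.

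For larger $W$, Ref. [6] showed that the two tails have opposite limiting slopes, and described the rate functions as symmetric. We find that they are exactly symmetric if and only if $WT/8$ is a multiple of $\pi/2$.

*Discussion.*—Two mechanisms favor small splittings. Near the sweet spot, sites with small $|\mu_n|$ tighten the edge mode, and the bias is present at every fluctuation size. Far from it, this bias reverses at small deviations. Large deviations still favor small splittings, but through accidental parity crossings, which do not make the mode more localized.

We have not computed $k_0$ or $k_1$, and the value of $k_0$ implied by our proof is very small. The sign of the asymmetry for $\delta\le\delta_*$ at intermediate $|t^2-\Delta^2|/\sigma^2$ remains open. It would also be useful to include the bond noise present in quantum dot chains [5].

---

# Supplemental Material

## I. Introduction

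We first derive the LDPs, then the asymmetry in the static chain, and finally the claims about the driven chain. We write $\Pi_N=M(\mu_N)\cdots M(\mu_1)$. Constants $C$ may change from line to line and never depend on $N$. Only the statements about $\delta\epsilon_N$ use $|c|<1$.

## II. Static Kitaev chain: the large deviation principle

### A. The cumulant generating function

Let $c\neq0$. We use the transfer operator [7]
$$\mathcal P_sf(v)=\big\langle\|M(\mu)v\|^sf(M(\mu)v)\big\rangle,\qquad\|v\|=1,$$
acting on continuous functions of the line spanned by $v$. Since $\|M^{\pm1}\|\le C(1+|\mu|)$, it is bounded and entire in $s$.

We first show that $\mathcal P_s^2$ is compact. For $v\propto(1,y)$,
$$\mathcal P_sf(v)=(1+y^2)^{-s/2}\int dz\,p(z+cy)(1+z^2)^{s/2}f(z,1).$$
Translations are continuous in polynomially weighted $L^1$. Hence the bounded family $\{\mathcal P_sf:\|f\|_\infty\le1\}$ is equicontinuous at every line except possibly $(0,1)$. For any fixed $v$, the vector $M(\mu)v$ almost surely avoids that line. By dominated convergence, $\{\mathcal P_s^2f\}$ is equicontinuous everywhere, and the Arzelà–Ascoli theorem applies.

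Next, choose $\mu_*\in J$ such that $M(\mu_*)^q$ is a scalar matrix for some $q\ge2$. Either $\mu_*=0$ or some $\mu_*=2\sqrt c\cos(\pi j/q)$ with $0<j<q$ will do. Up to scalars, the shears
$$M(\mu_*+h)M(\mu_*)^{-1}=\begin{pmatrix}1&h\\0&1\end{pmatrix},\qquad M(\mu_*)^{-1}M(\mu_*+h)=\begin{pmatrix}1&0\\-h/c&1\end{pmatrix}$$
with small $h$ are then products of $q$ transfer matrices with potentials in $J$. A small rotation is a product of three small shears. So there is a single $k\ge2$ such that every rotation is, up to a scalar, a product of $k$ such transfer matrices. For real $s$, it follows that $\mathcal P_s^k$ maps every nonzero $f\ge0$ to a strictly positive function.

By the Krein–Rutman theorem [14], a compact operator with this property has an algebraically simple dominant eigenvalue, with a strictly positive eigenfunction. Write this eigenvalue as $e^{k\Lambda(s)}$. It is analytic in $s$ because it is simple and isolated. Comparing the eigenfunction with the constant function gives
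$$\langle\|\Pi_Nv\|^s\rangle\asymp e^{N\Lambda(s)}\|v\|^s\tag{S1}$$
uniformly in $v\neq0$, for every real $s$. By Hölder's inequality, $\Lambda$ is convex.

Let $v_\theta=(\cos\theta,\sin\theta)$. Any matrix $g$ satisfies $\|g\||\cos(\theta-\theta_0)|\le\|gv_\theta\|\le\|g\|$ for some $\theta_0$. Integrating Eq. (S1) over $\theta$ therefore gives
$$\langle\|\Pi_N\|^s\rangle\asymp e^{N\Lambda(s)},\qquad s>-1,\tag{S2}$$
so $\Lambda$ is the CGF of $L_N$ in this range.

We also need a known symmetry [15], whose derivation is short. The map $v\mapsto gv/\|gv\|$ has Jacobian $|\det g|/\|gv\|^2$, and $(\det g)g^{-1}$ has the same singular values as $g$. Thus
$$\int d\theta\,\|gv_\theta\|^s=|\det g|^{1+s}\int d\theta\,\|gv_\theta\|^{-2-s}.$$
Taking $g=\Pi_N$ yields $\Lambda(s)=(1+s)\ln|c|+\Lambda(-2-s)$, and hence
$$\Lambda'(-1)=x_0.\tag{S3}$$
For $x\le x_0$, the supremum in Eq. (5) is therefore $-x-\Lambda(-1)$. This is Eq. (6).

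### B. Moments of the wavefunction and of the splitting

For $s>-1$,
$$\langle|\mu-h|^s\rangle\asymp(1+|h|)^s\quad\text{uniformly in }h.\tag{S4}$$
Indeed, the left side is positive and continuous in $h$, and its ratio to $|h|^s$ tends to $1$ as $|h|\to\infty$. The limit needs care only for $s<0$, in the region $|\mu-h|<|h|/2$. Since $p$ is bounded, this region contributes at most $C\,P(|\mu|>|h|/2)^{1+s}$, which decays faster than any power.

It follows that $\langle|\mu v_1-cv_2|^s\rangle\asymp\|v\|^s$. Averaging first over $\mu_N$ and then using Eq. (S1), we obtain
$$\langle|D_N|^s\rangle\asymp e^{N\Lambda(s)},\qquad s>-1.\tag{S5}$$

Let $D_{i,j}$ be the determinant of the block of $B$ on sites $i,\dots,j$, with empty determinants equal to $1$. Then $D_{1,N}=D_N$. For $i\le j$, Cramer's rule gives
$$|B^{-1}_{ij}|=\frac{|D_{1,i-1}D_{j+1,N}|}{|D_N|},\qquad|B^{-1}_{ji}|=|c|^{j-i}|B^{-1}_{ij}|.$$
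Since $1/\delta\epsilon_N=\|B^{-1}\|$,
$$\frac1{|D_N|}=|B^{-1}_{1N}|\le\frac1{\delta\epsilon_N}\le2\sum_{i\le j}|B^{-1}_{ij}|.\tag{S6}$$
Assume $L_\infty<0$. The left inequality and Eq. (S5) give one half of Eq. (10). We prove the other half for each sign of $s$.

*Negative moments.* Let $s=-r$ with $0<r<1$. We use the fractional moment method [16]. Fix $i\le j$, set $m=j-i+1$, and condition on the potentials outside $[i,j]$. By the Schur complement formula, $1/|B^{-1}_{ij}|$ is the absolute determinant of the block on $[i,j]$, with $\mu_i$ and $\mu_j$ shifted by fixed amounts.

For $m\ge3$, average over $\mu_j$ using $\sup_h\langle|\mu-h|^{-r}\rangle<\infty$, and then over $\mu_{j-1}$ using Eq. (S4). The result is at most
$$C\,\|M(\mu_{j-2})\cdots M(\mu_i)(1,y)^{\mathsf T}\|^{-r},$$
where $y$ absorbs the shift of $\mu_i$. Since $\|(1,y)\|\ge1$, Eq. (S1) gives
$$\langle|B^{-1}_{ij}|^r\rangle\le Ce^{m\Lambda(-r)}.\tag{S7}$$
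For $m\le2$, the uniform one-site bound gives this directly. Convexity implies $\Lambda(-r)\ge-rL_\infty>0$. By Eq. (S6) and subadditivity of the $r$th power,
$$\langle(\delta\epsilon_N)^{-r}\rangle\le C\sum_{m=1}^N(N-m+1)e^{m\Lambda(-r)}\le Ce^{N\Lambda(-r)}.$$

*Positive moments.* Let $s>0$ with $\Lambda'(s)<0$, and choose $r\in(0,1)$ with $\Lambda(s+r)<\Lambda(s)$. Set
$$R_N=\frac{|D_N|}{\delta\epsilon_N}\le2\sum_{i\le j}|D_{1,i-1}D_{j+1,N}|.$$
For each $i\le j$, split $\Pi_N$ into three independent factors, covering the sites before, inside and after $[i,j]$. The product of their norms bounds $|D_N|$, and the two outer norms bound $|D_{1,i-1}|$ and $|D_{j+1,N}|$. By Eq. (S2),
$$\langle|D_N|^sR_N^r\rangle\le C\sum_{m=1}^N(N-m+1)e^{(N-m)\Lambda(s+r)+m\Lambda(s)}\le Ce^{N\Lambda(s)}.$$
Thus $R_N^r$ has bounded mean under the probability measure weighted by $|D_N|^s$. By Jensen's inequality, the weighted mean of $R_N^{-s}$ is bounded below. Hence $\langle(\delta\epsilon_N)^s\rangle\ge e^{N\Lambda(s)}/C$, which completes Eq. (10).

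*The sweet spot.* For $c=0$,
$$D_N=\prod_{n=1}^N\mu_n,\qquad\|\Pi_N\|=|D_{N-1}|\sqrt{1+\mu_N^2},\qquad|B^{-1}_{ij}|=\prod_{n=i}^j|\mu_n|^{-1}.$$
Equations (S2), (S5) and (S7) follow from independence, with $\Lambda(s)=\ln\langle|\mu|^s\rangle$. The proof of Eq. (10) is otherwise unchanged. In this case $\Lambda'(s)\to-\infty$ as $s\downarrow-1$, and we set $x_0=-\infty$.

### C. Exactly linear left tail

The moment estimates and Chernoff's inequality give the LDP upper bound, with rate $I$, for all three variables. For the splitting, we use $\delta\epsilon_N\le|D_N|$ at every $s>0$. Two further constraints apply. First, $L_N\ge x_0$, because $\|\Pi_N\|^2\ge|c|^N$. Second, $\delta\epsilon_N\le1+|\mu_1|$, so $P(\delta\epsilon_N>e^{Nx})$ decays faster than any exponential when $x>0$.

The Gärtner–Ellis argument gives the lower bound at all slopes $\Lambda'(s)$ with $s>-1$, restricted to negative slopes for the splitting. It extends to the endpoints of these intervals because $I$ is convex and lower semicontinuous. To the right of all slopes, $I=\infty$. It remains to treat $x<x_0$ when $c\neq0$.

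Let $\mathcal U$ be a small neighborhood of the line $(1,\mu_*/c)$. For $v\in\mathcal U$, the zero of $\mu\mapsto\mu v_1-cv_2$ lies in a compact subinterval of $J$. Therefore
$$P(|\mu v_1-cv_2|\le\epsilon)\ge C^{-1}\min\{1,\epsilon/\|v\|\}.$$
By strict positivity of $\mathcal P_0^k$, every line enters $\mathcal U$ after $k$ steps with probability bounded below. This remains true if we also require the norm to grow by at most a sufficiently large constant factor. Conditioning on the first $N-k-1$ sites gives
$$P(|D_N|\le\epsilon)\ge C^{-1}\big\langle\min\{1,\epsilon/\|\Pi_{N-k-1}\|\}\big\rangle.$$
Take $\epsilon=e^{Nx}$, and restrict the average to samples with $L_{N-k-1}$ near $y=\Lambda'(s)$. Letting $s\downarrow-1$ and using Eq. (S3), we find
$$\liminf_{N\to\infty}\frac1N\ln P(|D_N|\le e^{Nx})\ge\lim_{s\downarrow-1}[x-y-I(y)]=-I(x).$$
The same bound holds for $\delta\epsilon_N\le|D_N|$. By the upper bound and Eq. (6), exponents below $x-\eta$ contribute an exponentially smaller amount for any $\eta>0$. The lower bound therefore holds for every neighborhood of $x$, and the three LDPs are proved.

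### D. Minimum system size

For $N=\lceil\theta N_*\rceil$, let $x<0$ and $\beta>0$ be the limits of $\frac1N\ln\epsilon$ and $\frac1N\ln(1/p_f)$.

If $\theta>1$, Eq. (11) provides an $s>0$ with $sx-\Lambda(s)>\beta$. Chernoff's inequality then shows that the requirement is met.

If $\theta<1$, Eq. (11) gives $s\theta x-\Lambda(s)\le\theta\beta$ for all $s\ge0$. Hence $I(x')\le\theta\beta<\beta$ at the point $x'=\max\{\theta x,L_\infty\}$, which lies in $(x,0)$. The LDP lower bound at $x'$ shows that the requirement fails.

## III. Static Kitaev chain: range of the asymmetry

Define
$$K(s)=\Lambda(s)-sL_\infty\ge0,\qquad A(s)=K(-s)-K(s),$$
with $K(-1)=\infty$ if $c=0$. By Eq. (5),
$$I(L_\infty+\delta)=\sup_{s\ge0}[s\delta-K(s)],\qquad I(L_\infty-\delta)=\max_{0\le s\le1}[s\delta-K(-s)].\tag{S8}$$
The second maximum is attained at some $s>0$, because $K'(0)=0$. Inserting this $s$ in the first expression shows that **Eq. (1) holds for all $\delta$ if $A>0$ on $(0,1]$**. In the same way, Eq. (1) is reversed if the first supremum is attained at a point of $(0,1]$ where $A<0$.

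We use one published fact about log-concavity. If a positive variable $X$ has a log-concave density, then $\ln[\langle X^s\rangle/\Gamma(1+s)]$ is concave for $s\ge0$ [17]. For even log-concave $p$, comparison with the tangent at $s=0$ gives
$$\langle|\mu|^s\rangle\le\Gamma(1+s)\,(e^{\gamma_E}\mu_g)^s,\qquad s\ge0,\tag{S9}$$
where $\gamma_E=0.577\ldots$ is Euler's constant.

Finally, the rescaling $(\mu_n,c)\to(a\mu_n,a^2c)$ multiplies $D_N$ by $a^N$. It leaves $K$, $\delta_0$ and $|c|/\sigma^2$ unchanged.

### A. Large fluctuations

Equation (S8) gives $I(L_\infty-\delta)\le\delta$ and $I(L_\infty+\delta)\ge2\delta-K(2)$. So Eq. (1) holds for $\delta>K(2)$.

For centered disorder, $\langle D_n^2\rangle=\sigma^2\langle D_{n-1}^2\rangle+c^2\langle D_{n-2}^2\rangle$, so
$$e^{\Lambda(2)}=\sigma^2/2+\sqrt{\sigma^4/4+c^2}.$$
Convexity and Eq. (S3) give $L_\infty\ge x_0$. For even unimodal $p$ and $0<r<1$, the average $\langle|\mu-h|^{-r}\rangle$ is largest at $h=0$. Averaging one site at a time gives $\Lambda(-r)\le\ln\langle|\mu|^{-r}\rangle$, and letting $r\to0$ gives $L_\infty\ge\ln\mu_g$.

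These bounds together yield $K(2)\le\delta_*$. By Eq. (S9), $\delta_*\le\operatorname{arsinh}(e^{2\gamma_E})<1.9$. This proves part (i).

### B. The sweet spot

Let $c=0$, which we indicate by a subscript $0$. If $|\mu|$ has a nonincreasing density, Khinchin's theorem [18] gives $|\mu|=UZ$ in law, with $U$ uniform on $[0,1]$ and $Z>0$ independent of $U$. Setting $Y=\ln Z-\langle\ln Z\rangle$, we have
$$K_0(s)=s-\ln(1+s)+\ln\langle e^{sY}\rangle,\qquad\langle e^Y\rangle=\frac{2\langle|\mu|\rangle}{e\mu_g}.\tag{S10}$$
The first two terms of $K_0$ are those of uniform disorder. We show that $Y$ cannot undo their asymmetry.

For $0<s\le1$ and real $y$,
$$2(\sinh sy-sy)\le s^3(e^y-1-y).$$
For $y\le0$, the left side is nonpositive and the right side is nonnegative. For $y>0$, the power series bounds the left side by $2s^3(\sinh y-y)$, and $e^{-y}\ge1-y$ finishes the estimate.

Averaging gives $\langle e^{sY}\rangle-\langle e^{-sY}\rangle\le s^3(\langle e^Y\rangle-1)$. Both averages on the left are at least $1$, so the difference of their logarithms obeys the same bound. Since $\ln\frac{1+s}{1-s}-2s>\frac23s^3$, we obtain
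$$A_0(s)>\Big(\frac53-\frac{2\langle|\mu|\rangle}{e\mu_g}\Big)s^3,\qquad0<s<1.\tag{S11}$$
This proves the criterion $\langle|\mu|\rangle\le(5e/6)\mu_g$. For even log-concave $p$, Eq. (S9) gives $\langle e^Y\rangle\le2e^{\gamma_E-1}<4/3$. Hence
$$A_0(s)>s^3/3.\tag{S12}$$

For the counterexample in the main text, take $Z=1$ with probability $2/3$ and $Z=b>e^3$ otherwise, and give $\mu$ a random sign. Then $K_0'''(0)=-2+\frac2{27}\ln^3b>0$. So $A_0<0$ at small $s$, and Eq. (1) is reversed at small $\delta$.

### C. Near the sweet spot

Let $p$ be even and log-concave, and rescale so that $p(0)=1/2$. All constants in this subsection are absolute. The function $P(|\mu|>y)$ is log-concave with slope $-1$ at the origin, so it is at most $e^{-y}$. In particular, $\langle|\mu|\rangle\le1$ and $\sigma^2\le2$, so Eq. (8) implies $|c|\le2k_0$. Unimodality gives $\int|dp|=\int|y||dp|=1$.

The ratios $z_n=D_n/D_{n-1}$ obey $z_n=\mu_n-c/z_{n-1}$. Therefore $a_N\equiv\langle|D_N|^s\rangle=(\mathcal L^N1)(0)$, where
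$$\mathcal Lf(h)=\int dy\,p(y+h)|y|^sf(c/y).$$
Write $\mathcal Lf=\ell(f)+\mathcal Rf$, where $\ell(f)=\mathcal Lf(0)$. By induction, $\mathcal L^n1=\sum_{j=0}^na_{n-j}\mathcal R^j1$. Applying $\ell$ gives a renewal equation, whose solution is
$$\sum_{N\ge0}a_N\zeta^N=\Big(1-\sum_{j\ge1}w_j\zeta^j\Big)^{-1},\qquad w_j=\ell(\mathcal R^{j-1}1).\tag{S13}$$
The first coefficient, $w_1=\langle|\mu|^s\rangle$, is the sweet-spot value. We show that the others are small.

Allow complex $s$ with $-3/4\le\operatorname{Re}s\le1$. Set
$$\alpha=\frac{1+\operatorname{Re}s}2\in[1/8,1],\qquad\|f\|_\alpha=\sup_{h\neq0}\frac{|f(h)|}{|h|^\alpha}.$$
The function $|p(y+h)-p(y)|$ is at most $1/2$ and has integral at most $|h|$. Splitting at $|y|=|h|$ gives
$$\int dy\,|p(y+h)-p(y)|\,|y|^{\alpha-1}\le(1+1/\alpha)|h|^\alpha\le9|h|^\alpha.\tag{S14}$$
Similarly, $\langle|\mu|^{\alpha-1}\rangle\le9$. For $|c|\le1$, it follows that
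$$\|\mathcal Rf\|_\alpha\le\rho\|f\|_\alpha,\qquad|\ell(f)|\le\rho\|f\|_\alpha,\qquad\rho\equiv9|c|^{1/8}.$$

To bound $\mathcal R1$, use $|y|^{\operatorname{Re}s}\le|y|^{\alpha-1}+|y|^\alpha$. Equation (S14) handles the first term. The second contributes at most $|h|\int(1+|y|)|dp|=2|h|$ when $|h|\le1$, and at most $2\langle|\mu|^\alpha\rangle+|h|^\alpha\le3|h|^\alpha$ when $|h|\ge1$. Hence $\|\mathcal R1\|_\alpha\le12$, and
$$|w_j|\le12\rho^{j-1},\qquad j\ge2.$$

Throughout the strip, $|w_1|\le5$. On the real interval $[-3/4,1]$ we have $w_1\ge1/8$, because $P(1/4\le|\mu|\le2)>1/2$. On the disc $|s|\le1/24$, the Schwarz lemma gives $|w_1-1|\le1/2$.

For $s$ in this interval or this disc and small $\rho$, Rouché's theorem shows that the denominator in Eq. (S13) has exactly one zero $\zeta(s)$ in $|\zeta|<16$. This zero is analytic in $s$ and satisfies $w_1\zeta=1+O(\rho)$. For real $s$, it is positive and equals the radius of convergence $e^{-\Lambda(s)}$. Thus $E=\Lambda-\Lambda_0$ is $O(\rho)$ on $[-3/4,1]$, and extends analytically to the disc with the same bound.

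Now $A_0(s)-A(s)=E(s)-E(-s)-2sE'(0)$ vanishes to third order at $s=0$. By Cauchy's estimates near zero and the uniform bound elsewhere, it is $O(\rho s^3)$ on $[0,3/4]$. Equation (S12) then gives $A>0$ on $(0,3/4]$ for small $\rho$.

For $3/4\le s\le1$, convexity and Eqs. (S9) and (S10) give
$$A(s)\ge K(-3/4)-K(1)\ge\ln4-\tfrac34-\gamma_E-O(\rho).$$
This is also positive for small $\rho$, since $\ln4-\frac34-\gamma_E>0.05$. Part (ii) follows.

### D. Reversal at weak disorder

Multiplying $D_n$ by signs $e_n$ with $e_n=-e_{n-2}$ changes the sign of $c$ and of some of the $\mu_n$. For even $p$, the law of $|D_N|$ therefore depends only on $|c|$. We may thus rescale to $c=1$, where $\delta_0=L_\infty$. It suffices to prove Eq. (9) eventually along any sequence of even log-concave laws with $\sigma\to0$.

We start from the band-center diffusion limit used in Ref. [12], and control its error. Two steps of the recursion give
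$$M(\mu_2)M(\mu_1)=-\begin{pmatrix}1&\mu_2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\mu_1&1\end{pmatrix}.$$
Let $f$ be even, smooth away from the origin, and homogeneous of degree $s$. Taylor's theorem gives, uniformly over unit vectors $v$,
$$\langle f(M(\mu_2)M(\mu_1)v)\rangle=f(v)+\frac{\sigma^2}2\mathcal Gf(v)+O(\sigma^3),\qquad\mathcal G=v_2^2\partial_1^2+v_1^2\partial_2^2.\tag{S15}$$
The remainder is controlled because the third derivatives in $(\mu_1,\mu_2)$ grow at most polynomially, while Eq. (S9) gives $\langle|\mu|^j\rangle\le C_j\sigma^j$.

Set $Q=v_1^4+v_2^4$, $V=v_1^2v_2^2/Q\in[0,1/2]$ and $u=s(s+2)$. Direct differentiation gives $\mathcal GQ^{s/4}=uVQ^{s/4}$. For $f=Q^{s/4}g(\theta)$, the cross term in $\mathcal Gf$ is proportional to $(v_1\partial_1+v_2\partial_2)g=0$. On functions of the angle, $\mathcal G=(\sin^2\theta\,\partial_\theta)^2+(\cos^2\theta\,\partial_\theta)^2$. Therefore
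$$\mathcal G(Q^{s/4}g)=Q^{s/4}(\partial_\varphi^2+uV)g,\qquad d\varphi=\frac{d\theta}{\sqrt{\cos^4\theta+\sin^4\theta}}.$$
The coordinate $\varphi$ runs over a circle of length at most $\sqrt2\,\pi$. Hence $-\partial_\varphi^2\ge2$ on functions of zero mean.

Let $F(u)$ be the largest eigenvalue of $\partial_\varphi^2+uV$. It is convex in $u$, with $F(0)=0$. Inserting its positive eigenfunction in Eq. (S15) and iterating gives $e^{2\Lambda(s)}=1+\sigma^2F(u)/2+O(\sigma^3)$. Thus
$$\Lambda(s)/\sigma^2\to\nu(s)\equiv\tfrac14F(s(s+2)).\tag{S16}$$
By convexity, the convergence is locally uniform and also holds for first derivatives.

Denote averages over $\varphi$ by a bar. Set $\tilde V=V-\bar V$ and $\tilde F(u)=F(u)-u\bar V$. Write the eigenfunction as $1+\chi$ with $\bar\chi=0$. The constant and zero-mean parts of the eigenvalue equation are
$$\tilde F(u)=u\,\overline{\tilde V\chi},\qquad(-\partial_\varphi^2+S)\chi=u\tilde V,$$
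where $S$ is multiplication by $F(u)-uV$, compressed to zero-mean functions.

Since $F(u)$ lies between the extreme values of $uV$, we have $\|S\|\le|u|/2$. So $-\partial_\varphi^2+S$ lies between the two operators $(1\pm|u|/4)(-\partial_\varphi^2)$. For $|u|<4$, inverting gives
$$\frac{\kappa u^2}{1+|u|/4}\le\tilde F(u)\le\frac{\kappa u^2}{1-|u|/4},\qquad\kappa=\overline{\tilde V(-\partial_\varphi^2)^{-1}\tilde V}>0.\tag{S17}$$

Take $u_\pm=s^2\pm2s$ with $0<s\le1$. The lower bound at $u_+$ exceeds the upper bound at $u_-$, since this comparison reduces to $8s>s(4-s^2)$. Consequently
$$A(s)/\sigma^2\to\tfrac14\big[\tilde F(u_-)-\tilde F(u_+)\big]<0,\qquad0<s\le1.\tag{S18}$$

It remains to locate the maximizer in Eq. (S8). We have $\nu'(0)=\bar V/2>0$ and
$$\nu'(1)=F'(3)\ge F(3)/3>\bar V=2\nu'(0).$$
Choose $s_\eta\in(0,1)$ with $\nu'(s_\eta)<(1+\eta)\nu'(0)$. For small $\sigma$ and every $\delta\in[\eta\delta_0,\delta_0]$, the equation $\Lambda'(s)=L_\infty+\delta$ then has a solution in $[s_\eta,1]$. By Eq. (S18), $A<0$ on this whole interval for small $\sigma$. At that solution,
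$$I(L_\infty+\delta)=s\delta-K(s)<s\delta-K(-s)\le I(L_\infty-\delta).$$
This proves part (iii).

## IV. Driven Kitaev chain: symmetry of the rate function

Set $\Theta=WT/8$. The variable $X=\ln|\tan(\mu T/4)|$ has density
$$g(y)=\frac{n(y)}{2\Theta\cosh y},$$
where $n(y)$ counts the solutions of $|\tan\theta|=e^y$ in $[0,\Theta]$. By Cramér's theorem, the rate function of the sample mean is the Legendre transform of the CGF of $X$, which is finite near zero. It is therefore symmetric exactly when the law of $X$ is symmetric.

If $\Theta$ is a multiple of $\pi/2$, then $n$ is constant and $g$ is even. Otherwise $g$ has exactly one jump, at $y_*=\ln|\tan\Theta|$. A symmetric density cannot have exactly one jump, so the rate function is not symmetric.

For $\Theta<\pi/2$, we use a standard single-crossing argument for skewness [19]. Here $n$ is the indicator of $y<y_*$, so $\bar y=\langle X\rangle<0$. The function $d(x)=g(\bar y+x)-g(\bar y-x)$ is positive for $0<x<y_*-\bar y$ and negative for larger $x$. It also satisfies $\int_0^\infty x\,d(x)\,dx=0$. Since $\sinh(sx)/x$ is strictly increasing in $x$,
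$$\langle\sinh s(X-\bar y)\rangle=\int_0^\infty\sinh(sx)\,d(x)\,dx<0,\qquad0<s<1.$$
Thus $A>0$ on $(0,1)$, while $K(-1)=\infty$. By Eq. (S8), Eq. (1) holds for the zero mode at every $\delta$. The opposite sign in Eq. (12) reverses it for the $\pi$ mode.
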